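\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\n#1{{\left\|{#1}\right\|}}
\def\abs#1{{\left|{#1}\right|}}
\def\jp#1{{\langle{#1}\rangle}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}

\title[Weighted $L^2$-boundedness of Fourier integral operators]
{A short proof of weighted $L^2$-boundedness for a class of
Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruzhansky and Sugimoto proved weighted $L^2$-estimates on $\R^n$ for
Fourier integral operators whose phase may have an unbounded Hessian in
the frequency variable. We derive these estimates from integration by
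parts and the inequalities of Young and Sobolev, with no use of the
Cotlar--Stein lemma, dyadic decompositions or Fourier series. One
argument covers both cases of their theorem, and removes a decay
assumption on the phase from the second. We also show that, when the
phase is controlled only over the frequency support of the amplitude,
a separation condition used in the original proof has to be included
among the hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the operators
\begin{equation}\label{T}
Tu(x)=\int_{\R^n}\int_{\R^n}
e^{i(x\cdot\xi+\varphi(y,\xi))}a(x,y,\xi)u(y)\,dy\,d\xi
\qquad(x\in\R^n),
\end{equation}
with a real phase $\varphi$, acting on the spaces $L^2_m(\R^n)$ defined
by the norms
\[
\n{u}_{L^2_m}=\n{\jp{x}^m u}_{L^2},\qquad \jp{x}=(1+|x|^2)^{1/2}.
\]

The local $L^2$-theory is due to Eskin \cite{E} and H\"ormander
\cite{H1}. The global results of Asada and Fujiwara \cite{AF},
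Kumano-go \cite{Ku} and Boulkhemair \cite{Bo} require
$\partial_\xi\partial_\xi\varphi$ to be bounded. This excludes the phase
$-y\cdot\psi(\xi)$ of a nonlinear change of the frequency variable.
Ruzhansky and Sugimoto \cite{RS} allowed
$\partial_\xi\partial_\xi\varphi$ to grow linearly in $y$, in exchange
for decay of the derivatives of the amplitude in one of the space
variables. The basic form of their result is the following.
(Statements of \cite{RS} are quoted from the arXiv version.)

\begin{theorem}[{\cite[Theorem 1.1]{RS}}]\label{basic}
Let $\varphi$ and $a$ be smooth, with $\varphi$ real. Suppose that
\[
\abs{\det\partial_y\partial_\xi\varphi}\geq c>0,\qquad
|\partial_y^\alpha\partial_\xi^\beta\varphi|\leq C_{\alpha\beta},\qquad
|\partial_\xi^\beta\varphi|\leq C_\beta\jp{y}
\]
for $|\alpha|,|\beta|\geq1$, and that
\[
|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a|
\leq C_{\alpha\beta\gamma}\jp{x}^{-|\alpha|}
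\]
for all $\alpha,\beta,\gamma$. Then, for every $m\in\R$, the operator
\eqref{T} is bounded on $L^2_m(\R^n)$.
\end{theorem}

The general form, \cite[Theorem 3.1]{RS}, admits amplitudes of any order
in $x$ and $y$, admits decay in $y$ instead of $x$, and restricts the
hypotheses on $\varphi$ to the frequency support of $a$. We prove it as
Theorem \ref{main} below, with one necessary correction. The proof in
\cite{RS} uses two inequalities for
$\varphi(y,\xi)-\varphi(y,\eta)$, which we call condition (B). They
follow from the other hypotheses if those hold for all $\xi\in\R^n$, as
in Theorem \ref{basic}. On a proper subset of $\R^n$ they do not, and
without them the statement is false (see Section \ref{ex}). We therefore
assume (B) in that case. On the other hand, we can drop the additional
decay of the phase that \cite{RS} requires when the amplitude decays
in $y$.

The only earlier proof known to us is the one in \cite{RS}. It first
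bounds an oscillatory integral operator by applying the Cotlar--Stein
lemma on $\Z^{2n}$, following Fujiwara \cite{F}. It then splits $T$ in
two by a cut-off depending on the phase. One part is decomposed
dyadically and expanded in a Fourier series on each shell, and the other
needs a second Cotlar--Stein argument. The case of decay in $y$ also
relies on the Calder\'on--Vaillancourt theorem \cite{CV}.

Our proof rests on two observations. First, if $u$ is supported in a
unit cube at $j$, then $\int e^{i\varphi(y,\xi)}b(y,\xi)u(y)\,dy$ is
$e^{i\varphi(j,\xi)}$ times a function whose $H^{n+1}$-norm is at most
$C\n{u}_{L^2}$. The contributions of different cubes can then be summed
by expanding a square. Second, integration by parts in $\xi$ gives the
amplitude $a$ the additional decay
\[
\omega(x,y)=\Bigl(\frac{\jp{x}}{\jp{y}}+\frac{\jp{y}}{\jp{x}}\Bigr)^{-1},
\]
and $\omega^2$ is integrable against $\jp{x}^{-n}dx$, uniformly in $y$.
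This allows us to remove the dependence of $a$ on $x$ by a single
Sobolev inequality, for all scales and both parts of the operator at
once. Since we allow a general phase in $x$ as well, the case of decay
in $y$ follows by transposition.

The tools have well-known sources. The estimate on one cube is the
$TT^*$ argument of H\"ormander \cite{H2}. The summation over cubes adapts
to nonlinear phases an argument of Coifman and Meyer \cite{CM} for
pseudo-differential operators. Other ways of avoiding the Cotlar--Stein
lemma were found by Hwang \cite{Hw} for such operators, and by Cordero,
Nicola and Rodino \cite{CNR} for phases with bounded second derivatives.
Freezing a variable of a symbol by Sobolev's inequality is a standard
device on compact spaces; see for instance Ruzhansky and Turunen
\cite{RT}. The use of global inversion comes from \cite{AF}, and
integration by parts away from the region $\jp{x}\approx\jp{y}$ is
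already in \cite{RS}.

Section \ref{global} treats amplitudes independent of $x$, and
Section \ref{weighted} contains the main theorem and its proof. In
Section \ref{ex} we verify (B) for canonical transforms and show that it
cannot be omitted.

\section{Global $L^2$-estimates}\label{global}

We write $\n{b}_{C^k}$ for the supremum of the absolute values of all
derivatives of $b$ of order at most $k$. The positive constants $c$ and
$C$ may change from line to line.

Let $E\subset\R^n$ be closed. A real function
$\varphi\in C^\infty(\R^n_y\times\R^n_\xi)$ is called
\emph{admissible on $E$} if it has the following two properties.
\begin{itemize}
\item[(A)] On $\R^n\times E$, for $|\alpha|,|\beta|\geq1$,
\[
\abs{\det\partial_y\partial_\xi\varphi}\geq c,\qquad
|\partial_y^\alpha\partial_\xi^\beta\varphi|\leq C_{\alpha\beta},\qquad
|\partial_\xi^\beta\varphi|\leq C_\beta\jp{y}.
\]
\item[(B)] There is $R\geq0$ such that, for $y\in\R^n$, $|\alpha|\geq1$,
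and $\xi,\eta\in E$ with $|\xi-\eta|>R$,
\begin{align*}
|\partial_y\varphi(y,\xi)-\partial_y\varphi(y,\eta)|&\geq c|\xi-\eta|,\\
|\partial_y^\alpha\varphi(y,\xi)-\partial_y^\alpha\varphi(y,\eta)|
&\leq C_\alpha|\xi-\eta|.
\end{align*}
\end{itemize}

\begin{rem}\label{Had}
Hadamard's theorem \cite[Theorem 1.22]{Sc} states that a $C^1$-map
$\R^n\to\R^n$ whose Jacobian matrix has a uniformly bounded inverse is a
diffeomorphism onto $\R^n$. The inverse map is then Lipschitz, with the
same bound. We apply this to $y\mapsto\partial_\xi\varphi(y,\xi)$.
Together with the mean value inequality, it shows that (A) implies
\begin{equation}\label{sep}
\begin{aligned}
|\partial_\xi\varphi(y,\xi)-\partial_\xi\varphi(z,\xi)|&\geq c|y-z|,\\
|\partial_\xi^\beta\varphi(y,\xi)-\partial_\xi^\beta\varphi(z,\xi)|
&\leq C_\beta|y-z|
\end{aligned}
\end{equation}
for $y,z\in\R^n$, $\xi\in E$ and $|\beta|\geq1$. Taking $z=0$ gives
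\begin{equation}\label{size}
c\jp{y}\leq\jp{\partial_\xi\varphi(y,\xi)}\leq C\jp{y}
\qquad\text{on }\R^n\times E.
\end{equation}
If $E=\R^n$, the same reasoning with $y$ and $\xi$ exchanged shows that
(A) implies (B). If $E$ is bounded, (B) holds trivially for large $R$.
\end{rem}

All cancellation will come from the following standard fact.

\begin{lem}\label{ibp}
Let $f\in C_0^N(\R^n)$, let $\Phi$ be real and smooth, and let
$\lambda>0$. Suppose that $|\partial\Phi|\geq c\lambda$ and
$|\partial^\alpha\Phi|\leq C_\alpha\lambda$ on $\supp f$, for
$|\alpha|\geq1$. Then
\begin{equation}\label{L}
\int e^{i\Phi}f=\int e^{i\Phi}L^Nf,\qquad
Lf=i\operatorname{div}\Bigl(f\frac{\partial\Phi}{|\partial\Phi|^2}\Bigr),
\end{equation}
and
\[
\Bigl|\int e^{i\Phi}f\Bigr|
\leq C\lambda^{-N}\sum_{|\alpha|\leq N}\n{\partial^\alpha f}_{L^1}.
\]
\end{lem}

\begin{proof}
The identity is integration by parts. The estimate follows because
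$\partial\Phi/|\partial\Phi|^2$ and its derivatives are
$O(\lambda^{-1})$ on $\supp f$.
\end{proof}

The next result corresponds to \cite[Theorem 2.1]{RS}.

\begin{theorem}\label{osc}
Let $\varphi$ be admissible on $E$, let $b\in C^{2n+2}(\R^n\times\R^n)$
be supported in $\R^n\times E$, and put
\[
I_b^\varphi u(\xi)=\int e^{i\varphi(y,\xi)}b(y,\xi)u(y)\,dy.
\]
Then $\n{I^\varphi_bu}_{L^2}\leq C\n{b}_{C^{2n+2}}\n{u}_{L^2}$ for
$u\in C_0^\infty(\R^n)$, with $C$ independent of $b$.
\end{theorem}

\begin{proof}
We may suppose that $\n{b}_{C^{2n+2}}\leq1$ and, by truncation and
Fatou's lemma, that $b$ has compact support. We write $I_b$ for
$I_b^\varphi$.

\smallskip
\emph{Step 1: one cube.} Let $h\in C_0^{n+1}$ be supported in
$Q\times E$, where $Q$ is a cube of side $3$, and suppose that
$|\partial_y^\alpha h|\leq C$ for $|\alpha|\leq n+1$. The kernel of
$I_hI_h^*$ is
\[
\int_Q e^{i(\varphi(y,\xi)-\varphi(y,\eta))}
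h(y,\xi)\overline{h(y,\eta)}\,dy.
\]
It is bounded, and it vanishes unless $\xi,\eta\in E$. By (B) and
Lemma \ref{ibp} it is therefore $O(\jp{\xi-\eta}^{-n-1})$. Young's
inequality gives $\n{I_h}_{L^2\to L^2}\leq C$, uniformly in $Q$.

\smallskip
\emph{Step 2: summation.} For $j\in\Z^n$, let $u_j$ be $u$ times the
characteristic function of $j+[0,1)^n$, and let
$\theta_j(y,\xi)=\varphi(y,\xi)-\varphi(j,\xi)$. Then $I_bu$ is the
finite sum
\[
I_bu(\xi)=\sum_j e^{i\varphi(j,\xi)}f_j(\xi),\qquad
f_j(\xi)=\int e^{i\theta_j(y,\xi)}b(y,\xi)u_j(y)\,dy,
\]
and each $f_j$ has compact support in $E$. Fix
$g\in C_0^\infty((-1,2)^n)$ equal to $1$ on $[0,1]^n$. For
$|\beta|\leq n+1$ we have
\[
\partial^\beta f_j=e^{-i\varphi(j,\cdot)}I_hu_j,\qquad
h=g(y-j)\,e^{-i\theta_j}\partial_\xi^\beta\bigl(e^{i\theta_j}b\bigr).
\]
On the support of $h$, the functions $\partial_\xi^\gamma\theta_j$ with
$|\gamma|\geq1$ are bounded by \eqref{sep}, and their $y$-derivatives are
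bounded by (A), uniformly in $j$. So Step 1 applies to $h$, and
\[
\n{f_j}_{H^{n+1}}\leq C\n{u_j}_{L^2}.
\]
Now we expand the square. To the terms with $j\neq k$ we apply
Lemma \ref{ibp} with $\lambda=|j-k|$, as \eqref{sep} permits. By
Leibniz's rule and the Cauchy--Schwarz inequality,
\begin{align*}
\n{I_bu}_{L^2}^2
&=\sum_{j,k}\int e^{i(\varphi(j,\xi)-\varphi(k,\xi))}
 f_j(\xi)\overline{f_k(\xi)}\,d\xi\\
&\leq C\sum_{j,k}\jp{j-k}^{-n-1}\n{u_j}_{L^2}\n{u_k}_{L^2}
\leq C\n{u}_{L^2}^2.\qedhere
\end{align*}
\end{proof}

From now on, $\phi(x,\xi)$ and $\varphi(y,\xi)$ are two phases admissible
on $E$, and
\begin{equation}\label{Ta}
T_au(x)=\int\!\!\int
e^{i(\phi(x,\xi)+\varphi(y,\xi))}a(x,y,\xi)u(y)\,dy\,d\xi.
\end{equation}
The phase $\phi=x\cdot\xi$, which gives \eqref{T}, is admissible on
every $E$.

\begin{cor}\label{two}
Let $b=b(y,\xi)$ be smooth, supported in $\R^n\times E$, and zero for
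large $|\xi|$. Then
$\n{T_bu}_{L^2}\leq C\n{b}_{C^{4n+6}}\n{u}_{L^2}$ for
$u\in C_0^\infty(\R^n)$, with $C$ independent of $b$.
\end{cor}

\begin{proof}
For $\phi=x\cdot\xi$ this follows at once from Theorem \ref{osc} and
Plancherel's theorem, and this is the only case needed for
Theorem \ref{basic}. For general $\phi$, we factor $b=w(\xi)b_1(y,\xi)$,
so that
\[
\int T_bu\cdot v\,dx=\int I_w^\phi v\cdot I^\varphi_{b_1}u\,d\xi
\qquad(v\in C_0^\infty),
\]
and apply Theorem \ref{osc} twice. If $E=\R^n$, we take $w=1$.

Otherwise $w$ must be supported in $E$. Let $G$ be the closure of
$\R^n\setminus E$, and let $d=\min(1,\dist(\cdot,G))$. By
\cite[Chapter VI, Theorem 2]{St}, there is a function
$\delta\in C^\infty(\R^n\setminus G)$, comparable to $\dist(\cdot,G)$,
with $|\partial^\gamma\delta|\leq C_\gamma\delta^{1-|\gamma|}$. Put
$K=2n+3$ and $w=(1+1/\delta)^{-K}$. Then
$|\partial^\gamma(w^{\pm1})|\leq C_\gamma d^{\pm K-|\gamma|}$ off $G$.
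Since $b$ vanishes to infinite order on $\R^n\times G$, Taylor's formula
bounds its derivatives of order $k\leq 2K$ by $Cd^{2K-k}\n{b}_{C^{2K}}$.
Hence the derivatives of order $k<K$ of $w$ and of $b_1=b/w$ are bounded
by $Cd^{K-k}$ and $Cd^{K-k}\n{b}_{C^{2K}}$, respectively. Extended by
zero over $G$, both functions are of class $C^{2n+2}$ and vanish for
$\xi\notin E$, as required.
\end{proof}

\section{Weighted $L^2$-estimates}\label{weighted}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $\phi(x,\xi)$ and $\varphi(y,\xi)$ be admissible on a closed set
$E\subset\R^n$, and let $m_1,m_2\in\R$. Let $a$ be smooth and supported
in $\R^n\times\R^n\times E$, and suppose that one of the following holds.
\begin{enumerate}
\item
$|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a|
\leq C_{\alpha\beta\gamma}\jp{x}^{m_1-|\alpha|}\jp{y}^{m_2}$
for all $\alpha,\beta,\gamma$.
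\item
$|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a|
\leq C_{\alpha\beta\gamma}\jp{x}^{m_1}\jp{y}^{m_2-|\beta|}$
for all $\alpha,\beta,\gamma$.
\end{enumerate}
Then, for every $m\in\R$, the operator $T_a$ defined on
$C_0^\infty(\R^n)$ by \eqref{Ta} extends to a bounded operator from
$L^2_{m+m_1+m_2}(\R^n)$ to $L^2_m(\R^n)$.
\end{theorem}

\begin{rem}
By Remark \ref{Had}, Theorem \ref{basic} is case (1) with
$\phi=x\cdot\xi$, $E=\R^n$ and $m_1=m_2=0$. To recover
\cite[Theorem 3.1]{RS}, take $\phi=x\cdot\xi$ and let $E$ be the closure
of $\tilde E=\bigcup_{x,y}\supp a(x,y,\cdot)$; conditions (A) and (B)
pass from $\tilde E$ to $E$ by continuity. In case (1), the hypothesis
on $\varphi$ in \cite{RS} is exactly (A). In case (2) it is (A)
strengthened by
$|\partial_y^\alpha\partial_\xi^\beta\varphi|
\leq C_{\alpha\beta}\jp{y}^{1-|\alpha|}$ for $|\beta|\geq1$, which we do
not need. Condition (B), which appears in the estimate of the operator
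$T^{II}$ in \cite{RS}, is no additional assumption if $\tilde E$ is
bounded or if (A) holds for all $\xi\in\R^n$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in C_0^\infty$, and fix $x\in\R^n$ and $\eta\in E$. By (B) and
Lemma \ref{ibp}, applied to the phase $\varphi(y,\xi)-\varphi(y,\eta)$,
the $y$-integral in \eqref{Ta} is $O(\jp{\xi}^{-n-1})$. Thus $T_au(x)$ is
well defined, and it is the limit as $\varepsilon\to0$ of the same
expression with amplitude $\kappa(\varepsilon\xi)a$, where
$\kappa\in C_0^\infty$ and $\kappa(0)=1$. These amplitudes satisfy (1) or
(2) uniformly for $0<\varepsilon\leq1$. By Fatou's lemma we may therefore
assume that $a$ vanishes for large $|\xi|$, provided that our bounds
depend only on the constants in the hypotheses.

Replacing $a$ by $\jp{x}^ma\jp{y}^{-m-m_1-m_2}$, we are left with an
unweighted estimate. Transposition exchanges $(x,\phi)$ with
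$(y,\varphi)$, and (1) with (2). So it suffices to prove
$\n{T_au}_{L^2}\leq C\n{u}_{L^2}$ when, for some $s\in\R$,
\[
|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a|
\leq C_{\alpha\beta\gamma}\,t^s\jp{x}^{-|\alpha|},
\qquad t=\jp{x}/\jp{y}.
\]
We put $\omega(x,y)=(t+t^{-1})^{-1}$ and $\Lambda=\jp{x}+\jp{y}$, and note
that $\omega\geq\Lambda^{-1}$.

\smallskip
\emph{Step 1: improving the amplitude.} We claim that $a$ can be changed,
without changing $T_a$ or enlarging $\supp a$, so that
\begin{equation}\label{gain}
|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a|
\leq C_{\beta\gamma}\,\omega(x,y)\jp{x}^{-|\alpha|}
\qquad\text{for $|\alpha|\leq n$ and all $\beta,\gamma$.}
\end{equation}
Let $\Phi=\phi(x,\xi)+\varphi(y,\xi)$. By \eqref{size} for both phases,
there is $M>1$ such that
\[
|\partial_\xi\Phi|\geq
\abs{\jp{\partial_\xi\phi}-\jp{\partial_\xi\varphi}}\geq c\Lambda
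\qquad\text{if $\xi\in E$ and $t\notin(1/M,M)$.}
\]
Take $\chi\in C_0^\infty((0,\infty))$ equal to $1$ on $[1/M,M]$. Using
\eqref{L} in the variable $\xi$, we may replace $a$ by
\[
\chi(t)a+L^N\bigl((1-\chi(t))a\bigr).
\]
The first term satisfies \eqref{gain}, because
$\partial_x^\alpha\partial_y^\beta[\chi(t)]=O(\jp{x}^{-|\alpha|})$, and
$t^s$ and $\omega$ are comparable to $1$ on its support. By (A),
$\partial_\xi\Phi$ and all its derivatives in $(x,y,\xi)$ are
$O(\Lambda)$ for $\xi\in E$. Hence the coefficients of $L$ and their
derivatives are $O(\Lambda^{-1})$ on the support of $(1-\chi(t))a$, and
all derivatives of the second term are $O(\Lambda^{|s|-N})$. For
$N\geq|s|+n+1$ we have $\Lambda^{|s|-N}\leq\omega\jp{x}^{-n}$, which
proves the claim.

\smallskip
\emph{Step 2: freezing $x$ in the amplitude.} Sobolev's inequality,
rescaled to the ball $|z-x|<\jp{x}/2$, on which $\jp{z}$ is comparable to
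$\jp{x}$, gives
\begin{equation}\label{sob}
|f(x)|^2\leq C\sum_{|\alpha|\leq n}\int_{\R^n}
\bigl|\jp{z}^{|\alpha|}\partial^\alpha f(z)\bigr|^2\frac{dz}{\jp{z}^{n}}
\end{equation}
for all smooth $f$ and all $x\in\R^n$. Define
\[
F(x,z)=\int\!\!\int
e^{i(\phi(x,\xi)+\varphi(y,\xi))}a(z,y,\xi)u(y)\,dy\,d\xi,
\]
so that $T_au(x)=F(x,x)$. For fixed $z$ and $|\alpha|\leq n$ we have
\[
\jp{z}^{|\alpha|}\partial_z^\alpha F(\cdot,z)
=T_b\bigl(\omega(z,\cdot)u\bigr),\qquad
b(y,\xi)=\frac{\jp{z}^{|\alpha|}\partial_z^\alpha a(z,y,\xi)}{\omega(z,y)}.
\]
By \eqref{gain} and the estimate
$|\partial_y^\beta(\omega^{-1})|\leq C_\beta\,\omega^{-1}$, every
derivative of $b$ is bounded uniformly in $z$. We apply \eqref{sob} to
$f=F(x,\cdot)$, integrate in $x$, and use Corollary \ref{two}. The result
is
\[
\n{T_au}_{L^2}^2
\leq C\int\n{\omega(z,\cdot)u}_{L^2}^2\frac{dz}{\jp{z}^n}
=C\int|u(y)|^2\Bigl(\int\omega(z,y)^2\frac{dz}{\jp{z}^n}\Bigr)dy.
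\]
The inner integral is at most
\[
\jp{y}^{-2}\int_{|z|\leq\jp{y}}\jp{z}^{2-n}\,dz
+\jp{y}^{2}\int_{|z|\geq\jp{y}}\jp{z}^{-2-n}\,dz\leq C,
\]
and the theorem follows.
\end{proof}

\section{Examples}\label{ex}

We first check that condition (B) does not affect the application to
smoothing estimates in \cite[Section 4]{RS}. Let $\psi$ be a
diffeomorphism of $\R^n\setminus0$, positively homogeneous of degree
one. Let $E=\{|\xi|\geq r\}$ with $r>0$, and let $\varphi$ be a smooth
real function equal to $-y\cdot\psi(\xi)$ for $|\xi|\geq r/2$. Condition
(A) holds by homogeneity. The maps $\psi$ and $\psi^{-1}$ have bounded
first derivatives and tend to $0$ at the origin, so both are Lipschitz,
and this gives (B). Hence the canonical transform
\[
u\longmapsto\int e^{ix\cdot\xi}(1-\chi(\xi))\,
\widehat u(\psi(\xi))\,d\xi
\]
is bounded on every $L^2_m(\R^n)$ when $\chi\in C_0^\infty$ equals $1$
near the origin. This is the estimate used for
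\cite[Corollary 4.1]{RS}.

Finally, we show that (B) cannot be omitted from Theorem \ref{main}. Let
$h$ be a smooth $2\pi$-periodic function on $\R$ with $h(0)=1$, supported
in $\{\tau:\cos\tau\geq1/2\}$, and put
\[
\varphi(y,\xi)=-\sum_{j=1}^n y_j\sin\xi_j,\qquad
a(\xi)=\prod_{j=1}^n h(\xi_j).
\]
On $\R^n\times\supp a$ we have
$\abs{\det\partial_y\partial_\xi\varphi}\geq2^{-n}$ and
$|\partial_y^\alpha\partial_\xi^\beta\varphi|\leq\jp{y}^{1-|\alpha|}$ for
$|\beta|\geq1$. So all the hypotheses stated in
\cite[Theorem 3.1]{RS} hold, in both of its cases, with $m_1=m_2=0$.
However, if $u\in C_0^\infty$ and $\int u\neq0$, then $Tu$ is a constant
multiple of the inverse Fourier transform of the nonzero smooth periodic
function
\[
a(\xi)\,\widehat u(\sin\xi_1,\dots,\sin\xi_n).
\]
Thus $Tu$ is a nonzero measure carried by $\Z^n$, and it belongs to none
of the spaces $L^2_m(\R^n)$. Here the map
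$\xi\mapsto\partial_y\varphi(y,\xi)$ is uniformly locally invertible on
$\supp a$, but it is infinite-to-one.

\end{document}
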